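\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\epsilon}
\newcommand{\crit}{\xi_{\mathrm{crit}}}
\newcommand{\around}{\text{around }}
\newcommand{\across}{\text{across }}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
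\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Liouville quantum gravity metric under all diffeomorphisms simultaneously: a sharp integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Liouville quantum gravity (LQG)} assigns a random distance function to a Gaussian free field. Devlin proved that in the subcritical phase this assignment almost surely commutes with all conformal maps at once. We extend the coordinate change formula to maps that are not conformal, and find how rough these maps may be. For every parameter $\xi>0$, almost surely, the formula holds simultaneously for all diffeomorphisms of all open sets whose derivative has a modulus of continuity $\omega$ with
\[
\int_0 \frac{\omega(u)}{u\sqrt{\log(1/u)}}\,du<\infty .
\]
In each chart the metric is the limit of the same first passage percolation, and the formula acquires one new term, a deterministic function of the dilatation. If the integral diverges, then almost surely the formula fails for some diffeomorphism with modulus $\omega$, although it holds almost surely for each fixed $C^1$ diffeomorphism.
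\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{Liouville quantum gravity} (LQG), the length of a planar path is formally the integral of $e^{\xi h}$ along it, where $h$ is a Gaussian free field (GFF) and $\xi>0$. Since $h$ is only a distribution, one smooths it first. The resulting distance functions are called \emph{Liouville first passage percolation} (LFPP). When the heat kernel is used for smoothing, normalized LFPP converges in probability to a limit $D_h$, the \emph{LQG metric}. The normalizing constant at scale $\ep$ is $\ep^{1-\xi Q+o(1)}$ for an exponent $Q=Q(\xi)>0$, and $\crit$ is defined by $Q(\crit)=2$.

For $\xi<\crit$ the convergence was proved in \cite{DDDF,DFGPS,GMuniq} and shown to be almost sure in \cite{Dev23}. In this phase $D_h$ induces the Euclidean topology. The general case is due to \cite{DGtight,Pf,DGuniq}. For $\xi>\crit$ the limit is only lower semicontinuous, and has a dense set of \emph{singular points}, which are at infinite distance from all other points.

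We need to smooth fields defined on subdomains, so we use a kernel of compact support. Fix a smooth radial probability density $\rho$ supported in the unit disk. Put $\rho_\ep=\ep^{-2}\rho(\cdot/\ep)$ and $g^*_\ep=g*\rho_\ep$. For $g\in\cD'(U)$, an open set $V\Subset U$ and small $\ep$, define
\[
D_g^\ep(E,E';V)=\inf_P\ \ep^{\xi Q-1}\int_0^1 e^{\xi g^*_\ep(P(t))}|P'(t)|\,dt ,
\]
where $P$ ranges over piecewise $C^1$ paths in $V$ from $E$ to $E'$. Set
\begin{equation}\label{eq:limit}
\underline D{}^U_g(z,w)=\sup_{s>0}\ \inf_{V\Subset U}\ \liminf_{\ep\to0}D_g^\ep\big(B_s(z),B_s(w);V\big),
\end{equation}
and define $\overline D{}^U_g$ in the same way with $\limsup$. Equality of these two functions is convergence in the lower semicontinuous sense of \cite{DGtight}, with paths kept away from $\partial U$. No probability enters the definition.

\subsection{Axioms of LQG metrics}

For a metric $d$, write $\Len(P;d)$ for the length of a path, and $d(\cdot,\cdot;V)$ for the infimum of the lengths of connecting paths in $V$. For a positive continuous function $F$, let $F\cdot d$ be the metric obtained by integrating $F$ against $d$-length. Following \cite{Dev26}, an \emph{LQG metric} is a family of measurable maps $g\mapsto D^U_g$ from $\cD'(U)$ to metrics on $U$, one for each open $U\subset\CC$. The metrics are to be continuous if $\xi<\crit$, and lower semicontinuous, with infinite values allowed, in general. When $g$ is a GFF plus a continuous function on $U$, each of the following must hold almost surely.
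\begin{enumerate}
\item[I.] $D^U_g$ is a length metric.
\item[II.] For a given open $V\subset U$, $D^U_g(\cdot,\cdot;V)=D^V_{g|_V}$.
\item[III.] $D^U_{g+f}=e^{\xi f}\cdot D^U_g$ for all continuous $f$.
\item[IV.] For a given conformal map $\phi$ on $U$, the field $g\circ\phi^{-1}+Q\log|(\phi^{-1})'|$ has the metric $D^U_g(\phi^{-1}(\cdot),\phi^{-1}(\cdot))$.
\end{enumerate}

\subsection{Outline of main results}

Gwynne and Miller \cite{GMconf} proved axiom IV for $\xi<\crit$. For $\xi\ge\crit$, Ding and Gwynne \cite{DGuniq} proved it for affine maps and predicted it in general. Sheffield and Wang \cite{SW} showed that for the area measure one null set serves for all conformal maps. The closest result to ours is Devlin's theorem \cite[Theorem 1.1]{Dev26} that the same is true of the metric when $\xi<\crit$. We remove the restrictions on $\xi$ and on conformality.

Call a nondecreasing function $\omega$ \emph{admissible} if $I_\omega(1/2)<\infty$, where
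\[
I_\omega(t)=\int_0^t\frac{\omega(u)}{u\sqrt{\log(1/u)}}\,du
\]
is Fernique's integral. Call a $C^1$ diffeomorphism $\phi\colon U\to\phi(U)$ \emph{admissible} if its Jacobian matrix $\nabla\phi$ has an admissible modulus of continuity on each compact set. This includes all $C^{1,\alpha}$ diffeomorphisms, of either orientation. The modulus $(\log(1/u))^{-p}$ is admissible exactly when $p>1/2$.

Define $g\circ\phi^{-1}=\lim_{v\to0}g^*_v\circ\phi^{-1}$ whenever this limit exists in $\cD'(\phi(U))$. For smooth $\phi$ this is the usual composition. Let $\dil A=\|A\|\|A^{-1}\|$ be the dilatation of a matrix. Given a function $\Theta$ with $\Theta(1)=0$, put
\begin{equation}\label{eq:gphi}
g^\phi=g\circ\phi^{-1}+\frac Q2\log|\det\nabla\phi^{-1}|+\Theta(\dil\nabla\phi^{-1}).
\end{equation}
For conformal $\phi$ this is the field in axiom IV.

\begin{thm}\label{thm:main}
Let $\xi>0$. There are a constant $\fc>0$ and a continuous function $\Theta\colon[1,\infty)\to\RR$ with $\Theta(1)=0$, depending only on $\xi$ and $\rho$, with the following property. Let $h$ be a whole-plane GFF. Almost surely, for every open $U\subset\CC$, every continuous $f\colon U\to\RR$ and every admissible $\phi\colon U\to\phi(U)$, the field $g^\phi$ with $g=h|_U+f$ exists, and for all $z,w\in U$,
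\begin{equation}\label{eq:main}
\underline D{}^{\phi(U)}_{g^\phi}(\phi(z),\phi(w))=\overline D{}^{\phi(U)}_{g^\phi}(\phi(z),\phi(w))=\fc\,(e^{\xi f}\cdot D_h)(z,w;U).
\end{equation}
\end{thm}

\begin{cor}\label{cor:version}
For every $\xi>0$ there is a version $(D^U)$ of the LQG metric with the following property. If $g$ is a GFF plus a continuous function on $U$, then almost surely, for all open $V\subset U$ and all admissible $\phi\colon V\to\phi(V)$,
\[
D^U_g(z,w;V)=D^{\phi(V)}_{(g|_V)^\phi}(\phi(z),\phi(w))\qquad\forall z,w\in V.
\]
\end{cor}

Devlin's theorem is the case where $\xi<\crit$, $V=U$ and $\phi$ is conformal. His approximations converge along dyadic $\ep$, while in \eqref{eq:main} the parameter tends to zero continuously.

One would like to allow all $C^1$ maps, or all quasiconformal maps. For a single $C^1$ map no modulus is needed. For all maps at once, the integral test is exact.

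\begin{thm}\label{thm:fixed}
Fix any $C^1$ diffeomorphism $\phi\colon U\to\phi(U)$. Almost surely, the conclusion of Theorem \ref{thm:main} holds for this $\phi$ and all continuous $f$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\omega$ be continuous, nondecreasing and concave, with $\omega(0)=0$ and $I_\omega(1/2)=\infty$. Almost surely, there is a $C^1$ diffeomorphism $\phi$ of $\CC$ with these properties. It is the identity on $\RR$ and outside a compact set, $\nabla\phi$ has modulus $\omega$, the distribution $h\circ\phi^{-1}$ exists, and
\[
\overline D{}^{\CC}_{h\circ\phi^{-1}+f}(0,1)=0\qquad\text{for every continuous } f.
\]
\end{thm}

Since $D_h(0,1)>0$, no continuous correction term can rescue the formula for this $\phi$. We do not compute $\Theta$, and we leave open the case of a fixed quasiconformal map that is not $C^1$.

We now describe the proof. As in \cite{Dev26}, we replace $\phi$ by its derivative at small scales. Section \ref{sec:small} does this by chaining, which is where $I_\omega$ arises. The derivative $A$ is no longer a similarity, so it produces LFPP with an elliptical kernel and a stretched norm, and no scaling relation connects this to ordinary LFPP. Gwynne and Miller \cite[Remark 1.6]{GMuniq} observed that stretching the norm alone changes the limit only by a constant. We need to change the kernel too, without changing the normalization. (For the heat kernel, a pure power normalization is predicted in \cite{DGconst}.) We also need polynomially small error probabilities.

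Section \ref{sec:large} obtains these estimates from an induction on scales that tolerates one defect at each step. Run once, the induction gives a bi-Lipschitz comparison with $D_h$. Compactness and the uniqueness theorem of \cite{DGuniq} then identify one subsequential limit as $c(A)D_h$. Run a second time, starting from a member of that subsequence, the induction gives the constant $c(A)$ at all scales. Section \ref{sec:proof} combines the two comparisons, and Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

Several tools are borrowed. Joining loops around annuli comes from \cite{GMlocal,DGconst}. The use of many good annuli to show that a small disk contributes little to a distance comes from \cite{DGconf}. Our compactness argument is an instance of the criterion of \cite{DMN}, and Section \ref{sec:sharp} uses the Lipschitz truncation of \cite{AF}.

\section{Preliminaries}

\subsection{Notation}

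We write $B_r(E)$ for the open Euclidean $r$-neighbourhood of a point, set or path $E$, and put $B_r=B_r(0)$ and $\AA_{a,b}(z)=B_b(z)\setminus\overline{B_a(z)}$. For an annulus $\AA$, $d(\across\AA)$ is the distance between its boundary circles, and $d(\around\AA)$ is the infimal length of a loop in $\AA$ separating them. The constant $C$ may change from line to line.

From now on $h$ is a whole-plane GFF with circle averages $h_r(x)$, normalized by $h_1(0)=0$. Other normalizations are absorbed into $f$. We put
\[
D=D_h,\qquad W_r(x)=r^{\xi Q}e^{\xi h_r(x)}.
\]
We use Dudley's bound and Gaussian concentration \cite{AT} freely.

\subsection{Known estimates}

The following hold for all $\xi>0$.
\begin{enumerate}
\item[(P1)] The function $g\mapsto D_g$ takes values in lower semicontinuous metrics on $\CC$. For a GFF plus a continuous function, $D_g$ is a length metric, $D_g(\cdot,\cdot;V)$ is determined by $g|_V$, axiom III holds, and axiom IV holds for each fixed complex affine map \cite[Theorem 1.8, Proposition 1.9]{DGuniq}. The Euclidean metric is $D$-continuous \cite[Proposition 1.10]{Pf}.
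\item[(P2)] Let $K_1,K_2$ be disjoint nondegenerate continua in a connected open set $O$. For every $K>0$, we have $M^{-1}\le D(K_1,K_2;O)\le M$ with probability $1-O(M^{-K})$ \cite[Proposition 1.8]{Pf}.
\item[(P3)] Suppose a measurable map $g\mapsto\tilde D_g$ into lower semicontinuous metrics has the length, locality and Weyl scaling properties in (P1), and commutes with translations. Suppose that for each annulus $\AA$, the $\tilde D_h$-distances across and around $r\AA$, divided by $W_r(0)$, are tight in $(0,\infty)$ as $r$ varies. Then $\tilde D_h=cD$ almost surely, for a deterministic $c>0$ \cite[Theorem 1.13]{DGuniq}.
\item[(P4)] For each $K$ there are $p<1$ and $C$ as follows. Let $s_j=100^jt$. For $1\le j\le n$, let $E_j$ be an event of probability at least $p$, determined by $h$ on $\AA_{s_j/10,6s_j}(y)$ modulo an additive constant. Then at least $n/2$ of the $E_j$ occur, with probability at least $1-Ce^{-Kn}$ \cite[Lemma 3.1]{GMlocal}.
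\end{enumerate}
All paths are Euclidean continuous. By lower semicontinuity, a path of finite $D$-length is also $D$-continuous, and disjoint compact sets are at positive $D$-distance. By scaling and $Q>0$, almost surely $D(B_r,\partial B_R)\to\infty$ as $R\to\infty$, for every $r$.

\begin{lemma}\label{lem:decouple}
There is $C_0$ such that if $|x-y|\ge C_0r$, and $E,E'$ are determined by $h$ on $B_r(x)$ and on $B_r(y)$ respectively, each modulo an additive constant, then $\Prob[E\cap E']\le(\Prob[E]\Prob[E'])^{3/4}$.
\end{lemma}

\begin{proof}
Take $r=1$. Let $g$ be a mean-zero test function on $B_1(x)$, and put $\sigma(g)^2=\Var\langle h,g\rangle$. Cutting off $u-u(x)$ and applying Cauchy--Schwarz for the Dirichlet product gives $|\int gu|\le C\sigma(g)\sup_{B_2(x)}|\nabla u|$ for smooth $u$. Apply this in each variable of the kernel $\log|z-w|$. The correlation between $\langle h,g\rangle$ and a similar variable for $B_1(y)$ is then at most $C|x-y|^{-2}$, which is at most $1/3$ if $C_0$ is large. Nelson's hypercontractivity theorem \cite[Chapter 5]{Jan} now gives $\E[YY']\le\|Y\|_{4/3}\|Y'\|_{4/3}$ for functions $Y,Y'$ of the two Gaussian spaces.
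\end{proof}

\subsection{Variants of LFPP}\label{sec:variants}

For each fixed $C^1$ diffeomorphism $\phi$, the field $h\circ\phi^{-1}$ exists almost surely. Indeed, $\partial_v\rho_v=v^{-1}\zeta_v$, where $\zeta_v=v^{-2}\zeta(\cdot/v)$ for a mean-zero test function $\zeta$. Plancherel's identity gives $\Var\langle\partial_vh^*_v,g\rangle\le C\|g\|_{2}^2$. For a disk $B\Subset\phi(U)$ the inclusion $H^2_0(B)\subset L^2(B)$ is Hilbert--Schmidt. Hence $\E\|(\partial_vh_v^*)\circ\phi^{-1}\|_{H^{-2}(B)}\le C$ for small $v$, and we can integrate in $v$.

Whenever $h\circ\phi^{-1}$ exists, put
\[
X^\phi_\ep(z)=(h\circ\phi^{-1})^*_\ep(\phi(z))=\langle h,k^\phi_{\ep,z}\rangle,\qquad k^\phi_{\ep,z}=\rho_\ep(\phi(\cdot)-\phi(z))\,|\det\nabla\phi| .
\]
Each kernel has integral one. Let $d^\phi_\ep$ be the Riemannian metric with length element
\[
\ep^{\xi Q-1}e^{\xi X^\phi_\ep(z)}|\nabla\phi(z)\,dz|.
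\]
It is the pullback of $D^\ep_{h\circ\phi^{-1}}$. Matrices are identified with linear maps. For $a>0$ and orthogonal $O$,
\begin{equation}\label{eq:homog}
d^{aO\phi}_{a\ep}=a^{\xi Q}d^\phi_\ep .
\end{equation}

Let $\cC_L$ be the class of $C^1$ diffeomorphisms $\psi$ of $\CC$ with $\|\nabla\psi\|,\|(\nabla\psi)^{-1}\|\le L$. For these, $k^\psi_{\ep,z}$ is supported in $B_{L\ep}(z)$. If the pair $(d^\psi_\ep,D)$ is pulled back by $z\mapsto rz+x$ and divided by $W_r(x)$, it has the law of $(d^{\tilde\psi}_{\ep/r},D)$, where $\tilde\psi=r^{-1}\psi(r\cdot+x)\in\cC_L$. We refer to this as \emph{scaling}.

Finally, let $z,z'$ range over a fixed bounded set and $\ep$ over a compact subset of $(0,\infty)$. The kernels are bounded, and Lipschitz in $z$, uniformly over $\cC_L$. So
\begin{equation}\label{eq:gauss}
\Var X^\psi_\ep(z)\le C,\qquad\Var\big(X_\ep^\psi(z)-X_\ep^\psi(z')\big)\le C|z-z'|^2,
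\end{equation}
and $\sup_z|X^\psi_\ep(z)|$ has Gaussian tails, uniformly over $\cC_L$.

\section{Comparison with linear coordinate changes at small scales}\label{sec:small}

The goal of this section is the following estimate.

\begin{prop}\label{prop:small}
Almost surely, the following holds for every admissible $\phi\colon U\to\phi(U)$. The field $h\circ\phi^{-1}$ exists. For each $V\Subset U$ and $L\geq1$ there is $C$ such that, as $\ep\to0$,
\[
|X^{a\phi}_\ep(z)-X^A_\ep(z)|\le C\|A-a\nabla\phi(z)\|\sqrt{\log(1/\ep)}+o(1),
\]
uniformly over $z\in V$, $a\in[1,2]$ and matrices $A\in\cC_L$.
\end{prop}

Let $\cG(x,t,u)$ be the set of smooth mean-zero functions $g$ supported in $B_t(x)$, with $|g|\le1$ and $|\nabla g|\le1/u$.

\begin{lemma}\label{lem:lip}
Almost surely, for each $R$ there is $C$ such that
\[
|\langle h,g\rangle|\le Ct^2\sqrt{\log(1/u)}\qquad\text{whenever } |x|\le R,\ \ 0<u\le t\le\tfrac12,\ \ g\in\cG(x,t,u).
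\]
\end{lemma}

\begin{proof}
Put $S(x,t,u)=t^{-2}\sup_{\cG(x,t,u)}\langle h,g\rangle$. It has the law of $S(0,1,\tau)$ with $\tau=u/t$. Let $v=\tau^2$, and let $\chi$ be a cutoff equal to one on $B_2$. For $g\in\cG(0,1,\tau)$,
\[
\langle h,g\rangle\le\|h_v^*\|_{L^1(B_1)}+\|\chi h\|_{H^{-1/2}}\|g-g*\rho_v\|_{H^{1/2}} .
\]
The last norm is at most $Cv^{1/2}\|g\|_{H^1}\le C$, and $\E\|\chi h\|_{H^{-1/2}}<\infty$. Thus $\E S(0,1,\tau)\le C\sqrt{\log(e/\tau)}$. The variances of the variables $\langle h,g\rangle$ are bounded, so concentration gives
\[
\Prob\big[S(x,t,u)>C\sqrt{\log(1/u)}\big]\le u^3\qquad(u\le\tfrac12,\ u\le t\le2).
\]
Apply Borel--Cantelli over dyadic $u$ and $t$ and over $x\in\frac t4\ZZ^2\cap B_{R+1}$. Each class in the statement is contained in one of these classes with comparable $t$ and $u$.
\end{proof}

\begin{lemma}\label{lem:chain}
Almost surely, for each $R$ there is $C$ as follows. Let $g$ have mean zero, an admissible modulus $\omega$, and support in $B_t(x)$, where $|x|\le R$ and $t\le1/4$. Then $\langle h,g\rangle:=\lim_{v\to0}\langle h,g*\rho_v\rangle$ exists, and $|\langle h,g\rangle|\le Ct^2I_\omega(\sqrt t)$.
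\end{lemma}

\begin{proof}
Put $t_i=t^{2^i}$ for $i\ge-1$. We have $g*\rho_t\in C\omega(t)\cG(x,2t,t)$. For $i\ge0$ and $v\in[t_{i+1},t_i]$, we have
\[
g*\rho_v-g*\rho_{t_i}\in C\omega(t_i)\,\cG(x,2t,t_{i+1}).
\]
Monotonicity of $\omega$ gives $\omega(t_i)\sqrt{\log(1/t_{i+1})}\le C(I_\omega(t_{i-1})-I_\omega(t_i))$. Now sum the bounds from Lemma \ref{lem:lip}.
\end{proof}

The last inequality also shows that every admissible $\omega$ satisfies
\begin{equation}\label{eq:omega}
\omega(t)\sqrt{\log(1/t)}\to0\qquad(t\to0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:small}]
For a test function $\varphi$, the function $(\varphi\circ\phi)|\det\nabla\phi|$ has an admissible modulus. It is a finite sum of smooth functions and functions covered by Lemma \ref{lem:chain}. So $\langle h_v^*\circ\phi^{-1},\varphi\rangle$ converges, and the limit is a distribution by the Banach--Steinhaus theorem.

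Let $\omega$ be an admissible modulus for $\nabla\phi$ near $\overline V$. The function $g=\ep^2(k^{a\phi}_{\ep,z}-k^A_{\ep,z})$ has mean zero and is supported in $B_{C\ep}(z)$. On that disk
\[
\|a\nabla\phi-A\|\le\alpha:=\|A-a\nabla\phi(z)\|+2\omega(C\ep).
\]
Put $F=a(\phi-\phi(z))/\ep$ and $F_0=A(\cdot-z)/\ep$, and put $J=|\det a\nabla\phi|$ and $J_0=|\det A|$. Then
\[
g=(\rho\circ F-\rho\circ F_0)J_0+(\rho\circ F)(J-J_0).
\]
Both terms are $O(\alpha)$. The first is $O(\alpha/\ep)$-Lipschitz, and the second has modulus $C(\alpha u/\ep+\omega(u))$. So $g$ has modulus $C(\alpha\min(1,u/\ep)+\omega(u))$. Lemma \ref{lem:chain} gives
\[
\ep^{-2}|\langle h,g\rangle|\le C\alpha\sqrt{\log(1/\ep)}+CI_\omega(\sqrt{C\ep}),
\]
and \eqref{eq:omega} finishes the proof.
\end{proof}

\section{Comparison with the LQG metric at large scales}\label{sec:large}

A smooth metric cannot be compared with $D$ below the smoothing scale. We therefore compare paths up to a small displacement.

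\begin{defn}
An \emph{$s$-shadow} of a path $P$ from $u$ to $v$ is a path in $B_s(P)$ from $B_s(u)$ to $B_s(v)$. For length metrics $d_1,d_2$, we write \emph{$d_2\preceq_{\lambda,s}d_1$ in $V$} if, for every path $P$ in $V$, the infimal $d_2$-length of its $s$-shadows is at most $\lambda\Len(P;d_1)$. We write $\asymp_{\lambda,s}$ if this holds in both directions.

For a family or sequence $(d_\ep)$, we write \emph{$d_\ep\sim_\lambda d$ in $V$} if, for each small $s>0$, we have $d_\ep\asymp_{\lambda,s}d$ in $V$ for all sufficiently small $\ep$.
\end{defn}

The event that $\preceq$ fails is a projection of a Borel set of pairs (field, path), so it is measurable for the completed probability space. It depends only on the internal metrics in $B_s(V)$. When an infimum of lengths is not attained, we use a near-minimizer and omit the additive error. Only finitely many such errors occur in each construction, and they can be made arbitrarily small.

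The main result of this section is the following.

\begin{prop}\label{prop:large}
There are $\fc>0$ and a continuous $\Theta$ with $\Theta(1)=0$ such that
\[
c(A)=\fc\,|\det A|^{\xi Q/2}e^{-\xi\Theta(\dil A)}
\]
has the following property. For each invertible $A$ and each $\lambda>1$ there are $\eta,C>0$ such that, if $\psi\colon\CC\to\CC$ is $C^1$ with $\sup\|\nabla\psi-A\|\le\eta$, then for all $x\in\CC$ and $r\ge\ep>0$,
\begin{equation}\label{eq:large}
\Prob\big[d^\psi_\ep\asymp_{\lambda,s}c(A)D\text{ in }B_r(x)\big]\ge1-C(\ep/r)^{20},\qquad s=r(\ep/r)^{1/10}.
\end{equation}
\end{prop}

\subsection{Joining shadows}

\begin{lemma}\label{lem:glue}
Suppose that for all $z\in V$,
\begin{equation}\label{eq:loop}
d_2(\around\AA_{2s,3s}(z))\le M\,d_1(\across\AA_{s/2,s}(z)).
\end{equation}
\begin{enumerate}
\item[(i)] Then $d_2\preceq_{M,7s}d_1$ in $V$.
\item[(ii)] If also $r\ge200s$ and $d_2\preceq_{\lambda,s}d_1$ in $B_r(z)$ for all $z\in V$, then $d_2\preceq_{\lambda+CMs/r,\,3s}d_1$ in $V$, with $C$ universal.
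\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a path in $V$ from $u$ to $v$.

(i) Put $u_0=u$, and let $u_{i+1}$ be the point where $P$ next exits $B_{2s}(u_i)$. Let $u_N$ be the last such point. If $N=0$, a constant path is a $7s$-shadow. Otherwise take loops around $\AA_{2s,3s}(u_i)$ for $i<N$, as in \eqref{eq:loop}. Their total $d_2$-length is at most $M\Len(P;d_1)$. The regions enclosed by consecutive loops overlap, and neither contains the other, because $B_{2s}(u_i)\not\subset B_{3s}(u_{i\pm1})$. So consecutive loops meet, and their union contains a $7s$-shadow.

(ii) Let $t_0$ be the starting time, and let $t_i$ be the first time after $t_{i-1}$ at distance $r/4$ from $P(t_{i-1})$. Let $t_N$ be the last of these times. Put $u_0=u$ and $u_{N+1}=v$. We choose cut points $u_i\in P([t_{i-1},t_i))$ for $i=1,\dots,N$ in turn.

Let $J=\lfloor r/(4s)\rfloor\ge50$. For $0\le j\le J$, let $\sigma_j$ be the first time from $t_{i-1}$ on at which $P$ is at distance $js$ from $P(t_{i-1})$. The piece $P|_{[\sigma_j,\sigma_{j+1}]}$ crosses $\AA_{s/2,s}(P(\sigma_j))$. At most $18$ of the points $P(\sigma_j)$ lie within $4s$ of $u_{i-1}$ or of $v$. By pigeonhole, one of the others is a point $u_i$ with
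\[
d_1(\across\AA_{s/2,s}(u_i))\le(2/J)\Len(P|_{[t_{i-1},t_i]};d_1).
\]
The piece of $P$ between $u_i$ and $u_{i+1}$ lies in $B_r(P(t_i))$, so the hypothesis provides an $s$-shadow of it. Since $|u_i-u_{i+1}|>4s$ when $N\geq1$, the loop around $\AA_{2s,3s}(u_i)$ meets both adjacent shadows. These loops have total $d_2$-length at most $(2M/J)\Len(P;d_1)$. The shadows and loops together contain the required path.
\end{proof}

\begin{defn}
A metric $d$ is \emph{$M$-regular at $(x,s)$} if for all $z\in B_{s/10}(x)$,
\[
d(\around\AA_{2s,3s}(z))\le MW_s(x),\qquad d(\across\AA_{s/2,s}(z))\ge M^{-1}W_s(x).
\]
Let $G(x,s,M)$ be the event that both of the following hold.
\begin{itemize}
\item Every path in $\AA_{s/4,5s}(x)$ whose endpoints are at least $s/4$ apart has $D$-length at least $M^{-1}W_s(x)$.
\item Every line segment in $\AA_{s,4s}(x)$ has an $(s/200)$-shadow of $D$-length less than $MW_s(x)/4$.
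\end{itemize}
\end{defn}

If $d_1$ and $d_2$ are both $M$-regular at $(x,s)$, then \eqref{eq:loop} holds on $B_{s/10}(x)$ with $M^2$ in place of $M$. The event $G(x,s,M)$ has the locality required in (P4). So does the $M$-regularity of $d^\psi_\ep$ at $(x,s)$, if $\psi\in\cC_L$ and $s\ge10L\ep$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item[(i)] For every $K$, $\Prob[G(x,s,M)^c]\le C_KM^{-K}$.
\item[(ii)] On $G(x,s,M)$, the metric $D$ is $M$-regular at $(x,s)$. Moreover, any $d$ with $d\asymp_{\lambda,s/200}D$ in $B_{5s}(x)$ is $\lambda M$-regular at $(x,s)$.
\item[(iii)] Almost surely, for each nonsingular $z$ there are radii $s_j\to0$ with $D(\around\AA_{2s_j,3s_j}(z))\to0$. Along the same radii,
\[
\lim_{j\to\infty}\limsup_{\ep\to0}d_\ep(\around\AA_{2s_j,3s_j}(z))=0
\]
for every family such that $d_\ep\sim_\Lambda D$ near $z$ for some $\Lambda$.
\end{enumerate}
\end{lemma}

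\begin{proof}
(i) Scale to $x=0$ and $s=1$. A path as in the first condition crosses one of finitely many fixed annuli. A segment either has a constant shadow, or is shadowed by every path joining two small disks inside a thin tube, all taken from a fixed finite family. Apply (P2).

(ii) The first statement is the case $d=D$ of the second. A shadow of a crossing of $\AA_{s/2,s}(z)$ is a path as in the first condition, which gives the lower bound. For the upper bound, take the square of half-side $2.05s$ centred at $z$, and prolong each side by $0.03s$ at both ends. Any $(s/100)$-shadows of these four segments cross near the corners, and contain a loop around $\AA_{2s,3s}(z)$. Shadows of the $D$-paths in the second condition provide these, with total $d$-length at most $\lambda MW_s(x)$.

(iii) Apply (P4) with $K=30$ to the radii $100^{-j}$, $n\le j<2n$, at each point of $100^{-2n-1}\ZZ^2\cap B_n$. By (i) and Borel--Cantelli there is $M_1$ such that, almost surely, each $z\in\CC$ has $s_j\to0$ and $x_j\in B_{s_j/10}(z)$ for which $G(x_j,s_j,M_1)$ occurs. If $z$ is nonsingular, a nonconstant path of finite length starts at $z$. Hence
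\[
W_{s_j}(x_j)\le M_1D(\across\AA_{s_j/2,s_j}(z))\to0 .
\]
Now use (ii).
\end{proof}

\subsection{A bi-Lipschitz comparison}

Throughout this subsection $d=d^\psi_\ep$ with $\psi\in\cC_L$. Constants do not depend on $\psi$, $\ep$ or $x$.

\begin{prop}\label{prop:initial}
For each $L$ and $K$ there are $\Lambda,\ell_0,C$ such that
\begin{align}
\Prob\big[d\asymp_{\Lambda,\ep\ell^8}D\text{ in }B_{\ep\ell^9}(x)\big]&\ge1-2\ell^{-K}&&(\ell\ge\ell_0),\label{eq:initial}\\
\Prob\big[d\text{ is not $M$-regular at }(x,t)\big]&\le CM^{-K}&&(t\ge\ep,\ M\ge1).\label{eq:tight}
\end{align}
\end{prop}

The proof rests on an induction step. Fix $K\ge40$, and let $(d_1,d_2)$ be either $(D,d)$ or $(d,D)$. Let $\cH(b,\ell,\lambda)$ be the statement
\[
\Prob\big[d_2\preceq_{\lambda,b\ell^8}d_1\text{ in }B_{b\ell^9}(x)\big]\ge1-\ell^{-K}\qquad\text{for all }x\in\CC .
\]

\begin{lemma}\label{lem:step}
There are $\theta=\theta(K)\in(0,1/10)$ and $\ell_*=\ell_*(K,L)$ as follows. Let $\ell\ge\ell_*$ and $b\ge\ep$, and suppose that
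\begin{equation}\label{eq:stephyp}
\Prob\big[d\text{ is not $\ell^\theta$-regular at }(x,t)\big]\le\ell^{-2K}\qquad\text{for all }x\text{ and all }t\in[b,b\ell^{10}].
\end{equation}
Then $\cH(b,\ell,\lambda)$ implies $\cH(b,\ell^{5/4},\lambda')$, where $\lambda'+1=(1+\ell^{-\theta})(\lambda+1)$.
\end{lemma}

\begin{proof}
Put $s=b\ell^8$, $r=b\ell^9$, $s'=b\ell^{10}$ and $r'=b\ell^{45/4}$. Fix a centre $x_0$. Let $\Gamma=\frac r4\ZZ^2\cap B_{3r'}(x_0)$, which has $O(\ell^{9/2})$ points. Call $x\in\Gamma$ \emph{bad} if $d_2\preceq_{\lambda,s}d_1$ fails in $B_r(x)$. This event is determined by $h$ on $B_{2r}(x)$ modulo an additive constant. Put $t=(2C_0+2)r$, and let $n$ be the largest integer with $100^n\le\sqrt\ell$.

\emph{Step 1: a good event.} Consider the following conditions.
\begin{enumerate}
\item[(a)] Any two bad points are within $2C_0r$ of each other.
\item[(b)] Both $D$ and $d$ are $\ell^\theta$-regular at $(x,s)$ for $x\in\frac s{10}\ZZ^2\cap B_{3r'}(x_0)$, and at $(y,100^jt)$ for $y\in\Gamma$ and $1\le j\le n$.
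\item[(c)] For each $y\in\Gamma$, the metric $D$ is $M_0$-regular at $(y,100^jt)$ for at least $n/2$ of the indices $1\le j\le n$.
\end{enumerate}
By Lemma \ref{lem:decouple}, (a) fails with probability $O(\ell^{9-3K/2})$. By \eqref{eq:stephyp} and Lemma \ref{lem:regular}, (b) fails with probability $O(\ell^{7-2K})$. By (P4), so does (c), for a suitable $M_0=M_0(K)>1$. As $K\ge40$, the total is at most $\ell^{-5K/4}$ for large $\ell$. Assume (a)--(c) from now on.

Let $y$ be a bad point, or any point of $\Gamma$ if none is bad. Put $V=B_{2r'}(x_0)\setminus B_t(y)$. For $z\in V$ the nearest point of $\Gamma$ is not bad, so $d_2\preceq_{\lambda,s}d_1$ in $B_{r/2}(z)$. Lemma \ref{lem:glue}(ii) gives
\begin{equation}\label{eq:offdefect}
d_2\preceq_{\lambda_1,3s}d_1\text{ in }V,\qquad\lambda_1=\lambda+C\ell^{2\theta-1}.
\end{equation}

\emph{Step 2: a dichotomy at the defect.} Let $\sigma_1<\dots<\sigma_m$ be the radii given by (c) at $y$. Put
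\[
a_j=D(\across\AA_{\sigma_j/2,\sigma_j}(y)),\qquad S_j=a_1+\dots+a_j .
\]
Let $\pi_j$ be a loop around $\AA_{2\sigma_j,3\sigma_j}(y)$ of $D$-length at most $M_0^2a_j$. A path from $\pi_j$ to $B_{2t}(y)$ has $D$-length at least $S_j$. One of the following holds:
\[
(\alpha)\quad M_0^2a_j<S_j\ \text{ for some }j;\qquad\qquad(\beta)\quad a_1\le\ell^{-4\theta}S_m .
\]
Indeed, if $(\alpha)$ fails then $S_{j-1}\le(1-M_0^{-2})S_j$ for all $j$. Since $m$ is at least a constant times $\log\ell$, this gives $(\beta)$ for some $\theta$ depending only on $M_0$.

\emph{Step 3: passing the defect.} Let $P$ be a path in $B_{r'}(x_0)$ from $u$ to $v$. If it misses $B_t(y)$, use \eqref{eq:offdefect}. Otherwise put $T=4\sigma_m\le s'/10$, so that $B_T(y)\subset B_{2T}(P)$.

If $u\notin B_T(y)$, let $P_1$ be the part of $P$ before it first hits $\partial B_t(y)$, and let $\tilde P_1$ be its shadow from \eqref{eq:offdefect}. If $v\notin B_T(y)$, define $P_2$ and $\tilde P_2$ in the same way from the last hit. If both endpoints are in $B_T(y)$, a constant path is an $s'$-shadow of $P$. If exactly one is, the single shadow just defined is an $s'$-shadow of $P$. So suppose neither is. Then each $P_i$ and each $\tilde P_i$ joins $B_{2t}(y)$ to the complement of $B_{3\sigma_m}(y)$.

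Suppose $d_1=D$. In case $(\alpha)$, replace the part of $P$ between its first and last visits to $\pi_j$ by an arc of $\pi_j$. The new path is no longer than $P$ and lies in $V$, and we apply \eqref{eq:offdefect} to it. In case $(\beta)$, join $\tilde P_1$ to $\tilde P_2$ by a $d$-loop around $\AA_{2\sigma_1,3\sigma_1}(y)$. By (b) and (c), this costs at most
\[
\ell^\theta M_0a_1\le M_0\ell^{-3\theta}\Len(P;D).
\]

Suppose $d_2=D$. In case $(\alpha)$, follow $\tilde P_1$ until it hits $\pi_j$, then an arc of $\pi_j$, then $\tilde P_2$ from its last visit to $\pi_j$. The discarded part of $\tilde P_1$ is longer than $\pi_j$, so nothing is lost. In case $(\beta)$, join the two shadows by $\pi_1$, at a cost of at most $M_0^2\ell^{-4\theta}\Len(\tilde P_1;D)$.

In each case we obtain an $s'$-shadow of $P$, of $d_2$-length at most $\lambda'\Len(P;d_1)$ if $\ell_*$ is large.
\end{proof}

We will iterate the lemma in the following form. Let $\ell_0\ge\ell_*$. Suppose \eqref{eq:stephyp} holds for all $\ell\ge\ell_0$, and $\cH(b,\ell,\lambda)$ holds for all $\ell\in[\ell_0,\ell_0^{5/4}]$. Then
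\begin{equation}\label{eq:iterate}
\cH\big(b,\ell,(\lambda+1)\Pi(\ell_0)-1\big)\text{ holds for all }\ell\ge\ell_0,\qquad\Pi(\ell_0)=\prod_{k\ge0}\big(1+\ell_0^{-\theta(5/4)^k}\big).
\end{equation}
Note that $\Pi(\ell_0)\to1$ as $\ell_0\to\infty$.

\begin{proof}[Proof of Proposition \ref{prop:initial}]
We may assume $K\ge40$. Let $K'$ be arbitrary. Scaling and \eqref{eq:gauss} give \eqref{eq:tight}, with any exponent, for $\ep\le t\le1400\ep$. Combine this with Lemma \ref{lem:regular}, a union bound over $\frac\ep{10}\ZZ^2$, and Lemma \ref{lem:glue}(i). We obtain
\begin{equation}\label{eq:crude}
\Prob\big[d\asymp_{M,7\ep}D\text{ in }B_r(x)\big]\ge1-C(r/\ep)^2M^{-K'}\qquad(r\ge\ep).
\end{equation}
By Lemma \ref{lem:regular}(ii), it follows that for all $t\ge\ep$,
\begin{equation}\label{eq:crude2}
\Prob\big[d\text{ is not $M$-regular at }(x,t)\big]\le C(t/\ep)^2M^{-K'}.
\end{equation}
Take $b=\ep$. For large $\ell$, \eqref{eq:crude2} gives \eqref{eq:stephyp}, and \eqref{eq:crude} gives $\cH(\ep,\ell,\ell)$ for both choices of $(d_1,d_2)$. Now \eqref{eq:iterate}, with $\lambda=\ell_0^{5/4}$, proves \eqref{eq:initial}.

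For $t\le M\ep$, \eqref{eq:tight} follows from \eqref{eq:crude2}. For $t>M\ep$ with $M$ large, apply \eqref{eq:initial} with exponent $9K$ and $\ep\ell^9=5t$. Then $\ell\ge M^{1/9}$ and $\ep\ell^8\le t/200$. Intersect with $G(x,t,M/\Lambda)$ and use Lemma \ref{lem:regular}.
\end{proof}

\subsection{Identifying a subsequential limit}

\begin{prop}\label{prop:subseq}
For each invertible $A$ there are $c>0$ and $\ep_n\to0$, both deterministic, such that almost surely $d^A_{\ep_n}\sim_\lambda cD$ in every disk, for every $\lambda>1$.
\end{prop}

We first prove a localization lemma, which will be used again in Section \ref{sec:proof}. It is deterministic, given a realization of $h$ for which the almost sure properties of $D$ above hold. In it, $(d_\ep)$ is a family or sequence of continuous Riemannian metrics, defined on open subsets of $U$ that contain any given $V\Subset U$ for small $\ep$.

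\begin{lemma}\label{lem:local}
Let $D'$ be a lower semicontinuous length metric on $\CC$ that is bi-Lipschitz equivalent to $D$. Suppose that for each $\lambda>1$, the set $U$ is covered by open sets $V$ with the following properties.
\begin{enumerate}
\item[(1)] $d_\ep\sim_\Lambda D$ in $V$ for some $\Lambda$.
\item[(2)] $\limsup_\ep d_\ep(B_s(u),B_s(v))\le\lambda\Len(P;D')$ for all $s>0$ and all paths $P$ in $V$ from $u$ to $v$.
\item[(3)] $D'(u,v)\le\lambda\liminf_n\Len(P_n;d_{\ep_n})$ whenever $\ep_n\to0$ and $P_n$ are paths in $V$ whose endpoints tend to $u$ and $v$.
\end{enumerate}
(All three hold if $d_\ep\sim_\lambda D'$ in $V$.) Let $U'\subset U$ be open, and let $F_\ep\to F$ locally uniformly on $U'$, all being positive and continuous. Then for open sets $B,B'$ and $O\Subset U'$, and small $s>0$,
\begin{align}
\limsup_\ep\,(F_\ep\cdot d_\ep)(B,B';O)&\le(F\cdot D')(B,B';O),\label{eq:upper}\\
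\liminf_\ep\,(F_\ep\cdot d_\ep)(B,B';O)&\ge(F\cdot D')(\overline B,\overline{B'};B_s(O)).\label{eq:lower}
\end{align}
Moreover, the lower and upper limits of $F_\ep\cdot d_\ep$ on $U'$, formed as in \eqref{eq:limit}, both equal $(F\cdot D')(\cdot,\cdot;U')$.
\end{lemma}

\begin{proof}
Fix $\lambda>1$ and a compact set $K\subset U'$. Choose $r$ so small that for each $z\in K$ the disk $\overline{B_{3r}(z)}$ lies in $U'$ and in one of the sets $V$, and $F$ is within a factor $\lambda$ of $F(z)$ on it. Put
\[
m=\inf\{D'(z,w):z\in\overline{B_r(K)},\ |z-w|\ge r\}>0 .
\]
By (3) and compactness, the following holds for small $\ep$.
\begin{quote}
$(*)$ If $z\in K$, a path starting in $B_r(z)$ with $d_\ep$-length at most $m/(2\lambda)$ stays in $B_{2r}(z)$.
\end{quote}

For \eqref{eq:upper}, let $P$ be a path of finite length in $O$ from $B$ to $B'$. We may assume that its endpoints differ. Take $K$ to be its image, with $B_{3r}(K)\subset O$. Cut $P$ into pieces of $D'$-length at most $m/(4\lambda^2)$, and discard pieces whose endpoints coincide. The cut points $u_i$ are nonsingular. By (1) and Lemma \ref{lem:regular}(iii), each $u_i$ is surrounded, for small $\ep$, by a $d_\ep$-loop of arbitrarily small length in a fixed arbitrarily small annulus.

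Now take $s$ smaller than the inner radii of these annuli, and apply (2) to each piece. By $(*)$, the resulting path from $B_s(u_i)$ to $B_s(u_{i+1})$ stays in $B_{2r}(u_i)$. Join these paths by the loops. This bounds the left side of \eqref{eq:upper} by $\lambda^3\Len(P;F\cdot D')$.

For \eqref{eq:lower}, take $K=\overline O$ and $r<s$. Suppose the lower limit is finite, and choose paths $P_n$ realizing it along $\ep_n\to0$. Their $d_{\ep_n}$-lengths are bounded. Cut each into $N$ pieces of equal $d_{\ep_n}$-length at most $m/(2\lambda)$, with $N$ independent of $n$. Along a subsequence, these lengths tend to some $l$ and the cut points tend to points $u_i\in K$. By $(*)$ and (3), $D'(u_i,u_{i+1})\le\lambda l<m$. So nearly minimal $D'$-paths from $u_i$ to $u_{i+1}$ stay in $B_r(u_i)$. Concatenating them proves \eqref{eq:lower} up to a factor $\lambda^3$. Now let $\lambda\downarrow1$.

For the last assertion it remains to check that, for $z\ne w$,
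\[
\lim_{s\to0}(F\cdot D')\big(\overline{B_s(z)},\overline{B_s(w)};U'\big)\ge(F\cdot D')(z,w;U').
\]
If the left side is finite, lower semicontinuity shows that $z$ and $w$ are nonsingular. By Lemma \ref{lem:regular}(iii), $z$ is surrounded by an arbitrarily small and short loop. An initial piece of a fixed path of finite length from $z$ reaches this loop at arbitrarily small cost. The same holds at $w$. For small $s$, any path between the two disks meets both loops, which proves the inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subseq}]
Write $d_\ep=d^A_\ep$, with $A\in\cC_L$ and $\ep$ dyadic. By \eqref{eq:initial} with $\ell=\ep^{-2/17}$ and Borel--Cantelli, almost surely
\begin{equation}\label{eq:bilip}
d_\ep\sim_\Lambda D\text{ in every disk}.
\end{equation}

\emph{Step 1: compactness in probability.} Let $B,B'\Subset B_R$ be disks with disjoint closures. Put $K_1=\overline B$, $K_2=\overline{B'}\cup(\CC\setminus B_R)$ and $Z_\ep=\log d_\ep(K_1,K_2)$. These variables are tight by \eqref{eq:bilip}. We claim that they are relatively compact in $L^2$.

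Let $P$ be a minimizing path, and let $\mu$ be its $d_\ep$-length measure, normalized to have mass one. Fix $s_0$ with $6s_0$ smaller than the diameters of $B$ and $B'$ and the distance from $K_1$ to $K_2$. Suppose that $d_\ep$ is $M$-regular at $(y,s)$ with $s\le s_0$, and that $P$ enters $B_{s/2}(y)$. A loop around $\AA_{2s,3s}(y)$ meets either $K_1$ or the part of $P$ before its first visit to $B_{s/2}(y)$. Likewise it meets $K_2$ or the part of $P$ after its last visit. By minimality, $P$ spends no more length in $B_{s/2}(y)$ than the length of the loop. Since $P$ also crosses $\AA_{s/2,s}(y)$, we get
\[
\mu(B_{s/2}(y))\le\frac{M^2}{M^2+1}\,\mu(B_s(y)).
\]
For $t\ge\ep$, use \eqref{eq:tight} to apply (P4), with $K=15$, to the radii $100^jLt\le s_0$. Take a union bound over $y\in t\ZZ^2\cap B_{R+1}$. This gives $\vartheta\in(0,1)$ such that, uniformly in $\ep$,
\[
\E\sup_y\mu(B_{(L+1)t}(y))\le Ct^\vartheta .
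\]
Put $\nu=\int k^A_{\ep,z}\,\mu(dz)$, viewed as a measure. Then $\E\sup_y\nu(B_t(y))\le Ct^\vartheta$ for all $t\le1$; for $t<\ep$ use that the kernel is $O(\ep^{-2})$. The Riesz energy of $\nu$ of order $\vartheta/2$ therefore has bounded mean. That is,
\[
\E\|\nu\|^2_{H^{-\sigma}}\le C,\qquad\sigma=1-\vartheta/4<1 .
\]

Expand $h=\sum\gamma_je_j$ in an orthonormal basis of continuous functions for its Cameron--Martin space, with $\gamma_j$ independent standard Gaussians. The variable $Z_\ep$ is Lipschitz in each $\gamma_j$, uniformly in $\ep$. Comparing with the length of the fixed path $P$ shows that $\partial_{\gamma_j}Z_\ep=\xi\int e_j\,d\nu$ wherever the derivative exists. The Cameron--Martin space embeds compactly in $H^\sigma$ of a bounded set, by Rellich's theorem. So there are deterministic $\delta_N\to0$ with
\[
\sum_{j>N}\Big(\int e_j\,d\nu\Big)^2\le\delta_N\|\nu\|_{H^{-\sigma}}^2 .
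\]
The Gaussian Poincar\'e inequality gives $\E\Var(Z_\ep\mid\gamma_1,\dots,\gamma_N)\le C\delta_N$. With $N=0$ and tightness, this shows that $Z_\ep$ is bounded in $L^2$. For fixed $N$, the functions $\E[Z_\ep\mid\gamma_1,\dots,\gamma_N]$ are uniformly Lipschitz and bounded in $L^2$, so they are relatively compact in $L^2$ by Arzel\`a--Ascoli. The claim follows.

\emph{Step 2: the limit is a length metric.} Choose a deterministic subsequence $d_n=d_{\ep_n}$ along which these variables converge almost surely, for all rational $B,B',R$. By \eqref{eq:bilip} and $D(B,\partial B_R)\to\infty$, paths of bounded $d_n$-length from a bounded set stay in a bounded set for large $n$. So $d_n(B,B')$ converges too. Hence
\[
\tilde D(z,w):=\sup_{s>0}\liminf_nd_n(B_s(z),B_s(w))=\sup_{s>0}\limsup_nd_n(B_s(z),B_s(w)).
\]
This function is lower semicontinuous, and $\Lambda^{-1}D\le\tilde D\le\Lambda D$ by \eqref{eq:bilip}. It satisfies the triangle inequality: the middle point may be assumed nonsingular, and then two paths arriving near it can be joined by a loop from Lemma \ref{lem:regular}(iii).

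Suppose $\tilde D(z,w)=l<\infty$. Choose paths $P_n\colon[0,1]\to\CC$ of constant $d_n$-speed, with endpoints tending to $z,w$ and lengths tending to $l$. Along a subsequence, $P_n(q)\to P(q)$ for all rational $q$, and then $\tilde D(P(q),P(q'))\le l|q-q'|$. Since $\tilde D\ge\Lambda^{-1}D$, the map $P$ is uniformly continuous for the Euclidean metric. By lower semicontinuity its extension to $[0,1]$ is a $\tilde D$-geodesic. So $\tilde D$ is a length metric.

\emph{Step 3: uniqueness.} The hypotheses of Lemma \ref{lem:local} hold with $U=\CC$ and $D'=\tilde D$. For a distribution $g$ on $\CC$, define $\tilde D_g$ by \eqref{eq:limit}, using the kernel and norm associated with $A$ and the sequence $\ep_n$. Where this is not a metric, use the Euclidean metric instead. This is a measurable map which commutes with translations.

Adding a continuous function $f$ to $h$ multiplies the length element of $d_n$ by a function tending locally uniformly to $e^{\xi f}$. By Lemma \ref{lem:local}, almost surely, for all $f$ and all open $U'$, the same recipe applied to $(h+f)|_{U'}$ yields $(e^{\xi f}\cdot\tilde D)(\cdot,\cdot;U')$. This proves the length, locality and Weyl scaling properties. Tightness across scales follows from $\Lambda^{-1}D\le\tilde D\le\Lambda D$. By (P3), $\tilde D=cD$.

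Finally, fix $s$ and $\lambda$, and cover a given disk by finitely many disks of radius $s/10$. A path whose endpoints are less than $s$ apart has a constant $s$-shadow. For any other path $P$, let $B,B'$ be disks of the cover containing its endpoints, and let $O$ be the union of those that meet $P$. Every path from $\overline B$ to $\overline{B'}$ in $B_{s/2}(O)$ is an $s$-shadow of $P$. There are finitely many triples $(B,B',O)$, and their $D$-distances are positive and finite. So \eqref{eq:upper} and \eqref{eq:lower} give $d_n\asymp_{\lambda,s}cD$ in the given disk for large $n$.
\end{proof}

\subsection{The sharp constant at all scales}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $c=c(A)$ be given by Proposition \ref{prop:subseq}, and take $K=180$. Fix $L$ so that $\cC_L$ contains every $\psi$ with $\sup\|\nabla\psi-A\|\le1/(2\|A^{-1}\|)$. By \eqref{eq:tight} we can choose $\ell_0\ge\ell_*$ so that \eqref{eq:stephyp} holds for all $\ell\ge\ell_0$ and $b\ge\ep$. Increase $\ell_0$ so that
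\[
(c^{\pm1}\lambda^{1/2}+1)\Pi(\ell_0)-1\le c^{\pm1}\lambda .
\]
By Proposition \ref{prop:subseq} there is $\ep_*\le1$ such that, with probability at least $1-\ell_0^{-2K}/2$,
\[
d^A_{\ep_*}\asymp_{\lambda^{1/4},1}cD\text{ in }B_{\ell_0^{12}}.
\]
If $\sup\|\nabla\psi-A\|\le\eta$, then $X^\psi_{\ep_*}-X^A_{\ep_*}$ has variance $O(\eta^2)$ on bounded sets, and its increments obey \eqref{eq:gauss}. By Dudley's bound, its supremum on a bounded set tends to zero in probability as $\eta\to0$, uniformly in $\psi$. So for small $\eta$, with probability at least $1-\ell_0^{-2K}$,
\[
d^\psi_{\ep_*}\asymp_{\lambda^{1/2},1}cD\text{ in }B_{\ell_0^{12}}.
\]
The class of such $\psi$ is invariant under translation, so this holds around every centre. Thus for $d=d^\psi_{\ep_*}$ and $\ell\in[\ell_0,\ell_0^{5/4}]$, we have $\cH(1,\ell,c\lambda^{1/2})$ when $d_2=d$, and $\cH(1,\ell,c^{-1}\lambda^{1/2})$ when $d_2=D$. Apply \eqref{eq:iterate} and then scaling. For every $\ep>0$ and $\ell\ge\ell_0$, with $b=\ep/\ep_*$,
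\[
\Prob\big[d^\psi_\ep\asymp_{\lambda,b\ell^8}cD\text{ in }B_{b\ell^9}(x)\big]\ge1-2\ell^{-180}.
\]
Taking $b\ell^9=r$ proves \eqref{eq:large} for large $r/\ep$. Enlarging $C$ covers the rest.

It remains to find the form of $c$. By \eqref{eq:large} and Borel--Cantelli, along any geometric sequence of $\ep$'s, $d^{A'}_\ep\sim_\lambda c(A)D$ in every disk whenever $\|A'-A\|\le\eta$. If one sequence is $\sim_\lambda cD$ and $\sim_\lambda c'D$ in every disk, then composing shadows and using lower semicontinuity gives $\lambda^{-2}\le c/c'\le\lambda^2$. So \eqref{eq:large} determines $c(A)$, and $c$ is continuous.

By \eqref{eq:homog}, $c(aOA)=a^{\xi Q}c(A)$ for $a>0$ and orthogonal $O$. By the rotation invariance of $h$ and (P1), $c(AO)=c(A)$ for rotations $O$. The singular value decomposition now gives the stated form, with
\[
\fc=c(I),\qquad\Theta(\kappa)=-\xi^{-1}\log\big(c(\operatorname{diag}(\kappa^{1/2},\kappa^{-1/2}))/\fc\big).\qedhere
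\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fixed}}\label{sec:proof}

For a diffeomorphism $\phi$, put $d_\ep=c(\nabla\phi)^{-1}\cdot d^\phi_\ep$. By \eqref{eq:gphi}, $g^\phi=h\circ\phi^{-1}+q\circ\phi^{-1}$, where $q=f+\xi^{-1}\log(\fc/c(\nabla\phi))$ is continuous. So the pullback of $D^\ep_{g^\phi}$ is $F_\ep\cdot d_\ep$, where
\[
F_\ep=c(\nabla\phi)\exp\big(\xi\,(q\circ\phi^{-1})^*_\ep\circ\phi\big)\longrightarrow\fc\,e^{\xi f}\quad\text{locally uniformly}.
\]
The limits in \eqref{eq:limit} commute with pulling back by a homeomorphism. By Lemma \ref{lem:local} with $D'=D$, the identity \eqref{eq:main} therefore follows, for all $f$, from this statement:
\begin{equation}\label{eq:goal}
\text{for every $\lambda>1$, the set $U$ is covered by open sets in which $d_\ep\sim_\lambda D$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\lambda>1$ and an integer $L$. The matrices in $\cC_L$ form a compact set, and $c$ is continuous. So \eqref{eq:large} holds for $\psi=A$ with one constant $C$ for all of them. For dyadic $\delta$, put $r=\delta^{1/2}$ and $s=\delta^{11/20}$. Let $\mathcal N_\delta$ be a $\delta$-net of these matrices, with $O(\delta^{-4})$ elements.

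By \eqref{eq:large}, \eqref{eq:tight}, Lemma \ref{lem:regular} and Borel--Cantelli, almost surely the following holds for all small dyadic $\delta$, all $A\in\mathcal N_\delta$ and all $x\in\frac s{10}\ZZ^2\cap B_L$:
\begin{equation}\label{eq:net}
d^A_\delta\asymp_{\lambda,s}c(A)D\text{ in }B_r(x),\qquad d^A_\delta\text{ and }D\text{ are $\delta^{-1/100}$-regular at }(x,s).
\end{equation}
Indeed, there are $O(\delta^{-5.1})$ conditions, and each fails with probability $O(\delta^{10})$. We work on the event where this holds for all integers $L$ and rational $\lambda>1$, and where Proposition \ref{prop:small} holds. This event does not involve $U$, $f$ or $\phi$.

Let $\phi$ be admissible, let $V\Subset U$, and let $\omega$ be an admissible modulus for $\nabla\phi$ near $\overline V$. Choose $L$ large. Given a small $\ep$, choose $a\in[1,2)$ so that $\delta=a\ep$ is dyadic. By \eqref{eq:homog},
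\[
d_\ep=c(a\nabla\phi)^{-1}\cdot d^{a\phi}_\delta .
\]
For $z\in V$, let $x$ be the nearest point of $\frac s{10}\ZZ^2$, and choose $A\in\mathcal N_\delta$ within $\delta$ of $a\nabla\phi(x)$. On $B_{2r}(x)$ we have, by \eqref{eq:omega},
\[
\|A-a\nabla\phi\|\le\delta+2\omega(2r)=o\big((\log(1/\delta))^{-1/2}\big).
\]
By Proposition \ref{prop:small}, the ratio of the length elements of $d_\ep$ and $c(A)^{-1}d^A_\delta$ on $B_{2r}(x)$ tends to one, uniformly in $z$.

So \eqref{eq:net} gives $d_\ep\asymp_{\lambda^2,s}D$ in $B_{r/2}(z)$ for all $z\in V$. It also gives \eqref{eq:loop} for the pair $d_\ep,D$ in both orders, with $M=C\delta^{-1/50}$. Since $Ms/r=C\delta^{3/100}\to0$, Lemma \ref{lem:glue}(ii) yields $d_\ep\asymp_{\lambda^3,3s}D$ in $V$ for all small $\ep$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:version}]
The function $\underline D{}^U_g(z,w)$ is a supremum, over rational disks $B\ni z$ and $B'\ni w$, of measurable functions of $g$. So it is lower semicontinuous and depends measurably on $g$. Set $D^U_g=\fc^{-1}\underline D{}^U_g$ whenever this is a metric (a continuous metric if $\xi<\crit$), which is a Borel condition. Otherwise use the Euclidean metric.

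By the Markov property, a GFF plus a continuous function on $U$ can be coupled with $h$ so as to equal $h|_U+f$ with $f$ continuous. Theorem \ref{thm:main} then shows that both sides of the asserted identity equal $(e^{\xi f}\cdot D)(z,w;V)$. The same formula gives axioms I--IV.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Fix $\lambda>1$ and $x\in U$. Put $A=\nabla\phi(x)$, and take $\eta$ from Proposition \ref{prop:large}. Multiply the difference between $\phi$ and its affine approximation at $x$ by a cutoff at a small scale $r$. This gives a map $\psi$ on $\CC$ that equals $\phi$ on $B_{2r}(x)$ and satisfies $\sup\|\nabla\psi-A\|\le\eta$. We may assume that $c(\nabla\phi)$ is within a factor $\lambda$ of $c(A)$ on $B_{2r}(x)$. By \eqref{eq:large} and Borel--Cantelli, almost surely $d^\psi_{1/n}\sim_\lambda c(A)D$ in $B_r(x)$.

To interpolate, note that
\[
\ep\,\partial_\ep X^\psi_\ep(z)=\big\langle h,\zeta_\ep(\psi(\cdot)-\psi(z))\,|\det\nabla\psi|\big\rangle,
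\]
and that this kernel has mean zero. By scaling and the argument for \eqref{eq:gauss}, the supremum of the absolute value over $z\in B_\delta(y)$ and $\ep\in[\delta,2\delta]$ has Gaussian tails, uniformly in $y$ and $\delta$. So almost surely it is $O(\sqrt{\log(1/\ep)})$, locally uniformly in $z$. Hence
\[
X^\psi_\ep-X^\psi_{1/n}=O\big(\sqrt{\log n}/n\big)\qquad\text{for }\tfrac1{n+1}\le\ep\le\tfrac1n .
\]
It follows that $d_\ep\sim_{\lambda^3}D$ in $B_r(x)$. Countably many such disks cover $U$, which proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We will construct a shear whose Jacobian is slightly larger where $h$ is low. The first step is a converse to Lemma \ref{lem:lip} for derivatives. For an open square $S$, let $\mathcal U(S,\tau)$ be the set of real $u\in C_c^\infty(S)$ with $|\nabla u|\le1$ and $\|\nabla^2u\|\le1/\tau$. Put
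\[
Y(S,\tau)=|S|^{-1}\sup_{u\in\mathcal U(S,\tau)}\langle h,\partial_1u\rangle .
\]

\begin{lemma}\label{lem:converse}
There is $c_0>0$ such that, if $S$ has side $t$ and $\tau/t$ is small enough, then
\[
\Prob\big[Y(S,\tau)\le c_0\sqrt{\log(t/\tau)}\big]\le(\tau/t)^{c_0}.
\]
\end{lemma}

\begin{proof}
Scale to the unit square, and put $N=\log(1/\tau)$. The variables $\langle h,\partial_1u\rangle$ have bounded variance. By concentration, it suffices to show that $\E Y$ is at least a positive constant times $\sqrt N$.

Modulo constants, $h$ is stationary with spectral density $1/(2\pi|k|^2)$. Let $F$ be the smooth stationary field obtained by applying $N^{-1/2}\partial_1\Delta^{-1}$ to the part of $h$ with frequencies $1\le|k|\le\tau^{-1/2}$. Then $\Var F=O(1/N)$, the entries of $\nabla F$ have bounded variance, and
\[
\E\big[(h_\tau^*-h_1^*)\,\partial_1F\big]=\frac1{\sqrt N}\int_{1\le|k|\le\tau^{-1/2}}\big(\hat\rho(\tau k)-\hat\rho(k)\big)\frac{k_1^2\,dk}{2\pi|k|^4}=\frac{\sqrt N}4+O(1).
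\]
Fix a nonzero $\chi\ge0$ in $C_c^\infty(S)$, and put $G=\chi F$. The terms $\E[h_1^*\partial_1F]$ and $\E[h_\tau^*F]$ are $O(1)$ on $S$ by Cauchy--Schwarz. So for some $c_1>0$ and all small $\tau$,
\[
\E\int h_\tau^*\,\partial_1G\ge c_1\sqrt N,\qquad\E\|G\|_{W^{1,4}}^4\le C,\qquad\E\|h^*_\tau\|^2_{L^2(S)}\le CN .
\]

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. The function $G$ is $C\Lambda$-Lipschitz on the set
\[
E=\{\mathcal M|\nabla G|\le\Lambda,\ |G|\le\Lambda\}.
\]
Extend $G|_E$ to a $C\Lambda$-Lipschitz function bounded by $\Lambda$. Multiply it by a fixed cutoff in $C_c^\infty(S)$ that equals one on the support of $\chi$, and call the result $\tilde G$. Then $\nabla\tilde G=\nabla G$ almost everywhere on $E$. The maximal inequality in $L^4$ gives
\[
\|\nabla\tilde G-\nabla G\|_2^2\le C\int_{E^c}\big(\Lambda^2+|\nabla G|^2\big)\le C\Lambda^{-2}\|G\|^4_{W^{1,4}} .
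\]
For small $\tau$, $\tilde G*\rho_\tau\in C\Lambda\,\mathcal U(S,\tau)$. Therefore
\[
C\Lambda Y\ge\int h_\tau^*\,\partial_1\tilde G\ge\int h_\tau^*\,\partial_1G-C\Lambda^{-1}\|h_\tau^*\|_{L^2(S)}\|G\|_{W^{1,4}}^2 .
\]
Take expectations, with $\Lambda$ a large constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the map.} Fix a large integer $p$, and put $t_i=2^{-p^i}$ and $\beta_i=\sqrt{\log(1/t_i)}$. By Lemma \ref{lem:converse} and Borel--Cantelli, almost surely the following holds for all large $i$. For every dyadic square $S$ of side $t_i$ in $[-1,2]\times[0,1]$, there is $u_S\in\mathcal U(S,t_{i+1})$ with
\begin{equation}\label{eq:bias}
\langle h,\partial_1u_S\rangle=-\beta_i|S| .
\end{equation}
Here we used that $\mathcal U(S,\tau)$ is symmetric and convex.

Since $I_\omega(1/2)=\infty$, we have $\sum\omega(t_i)\beta_i=\infty$. Put $b_i=\omega(t_{i+2})-\omega(t_{i+3})$. As $\beta_i$ grows geometrically, summation by parts gives $\sum b_i\beta_i=\infty$. So we can choose successive disjoint finite blocks $J_1,J_2,\dots$ of large indices, and numbers $0\le a_i\le b_i/4$ vanishing outside the blocks, such that
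\[
\sum_ia_i\le\tfrac12,\qquad\sum_{i\in J_m}a_i\beta_i=m^2,\qquad t_i\le2^{-10m}\quad(i\in J_m).
\]
Let $\Sigma_m=[-1,2]\times[2^{-m-1},2^{-m}]$. For $i\in J_m$, let $u_i$ be the sum of the $u_S$ over the dyadic squares of side $t_i$ in $\Sigma_m$. Define
\[
\phi(z)=z+\sum_ia_iu_i(z),\qquad\phi_i(z)=z+\sum_{j<i}a_ju_j(z).
\]
These are $C^1$ diffeomorphisms that preserve imaginary parts. They equal the identity on $\RR$ and outside a compact set.

Let $|z-w|=r$. The indices with $t_{i+2}\le r$ contribute at most $2\sum a_i\le\omega(r)/2$ to $\|\nabla\phi(z)-\nabla\phi(w)\|$. By concavity of $\omega$, any other index contributes at most
\[
a_i\frac r{t_{i+1}}\le\frac{\omega(t_{i+2})\,r}{4t_{i+1}}\le\frac{\omega(r)}4\cdot\frac{t_{i+2}}{t_{i+1}},
\]
and these terms sum to at most $\omega(r)/4$. So $\nabla\phi$ has modulus $\omega$.

\emph{Step 2: the transformed field.} For a test function $\varphi$, put $g_i=(\varphi\circ\phi_i)\det\nabla\phi_i$. These functions converge uniformly to $(\varphi\circ\phi)\det\nabla\phi$. For $i\in J_m$, the difference $g_{i+1}-g_i$ is supported in the squares $S\subset\Sigma_m$ of side $t_i$. It has integral zero over each of them, because $\phi_{i+1}=\phi_i$ near $\partial S$. On such a square, with centre $z_S$,
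\begin{align*}
g_{i+1}-g_i&=a_i(\varphi\circ\phi_{i+1})\,\partial_1u_S+(\varphi\circ\phi_{i+1}-\varphi\circ\phi_i)\det\nabla\phi_i\\
&=a_i\,\varphi(\phi_i(z_S))\,\partial_1u_S+R_S .
\end{align*}
Using $|u_S|\le t_i$ and $\|\nabla^2\phi_i\|\le C/t_i$, we find that
\[
R_S\in Ca_it_i\|\varphi\|_{C^2}\,\cG(z_S,t_i,t_{i+1}).
\]
Also $\partial_1u_S\in\cG(z_S,t_i,t_{i+1})$. Pairing with $h_v^*$ is an average of pairings of $h$ with translates. So Lemma \ref{lem:lip} gives, uniformly in $v\le1$,
\[
|\langle h^*_v,g_{i+1}-g_i\rangle|\le Ca_i\beta_i|\Sigma_m|\,\|\varphi\|_{C^2}.
\]
The sum of the right side over $i$ is at most $C\|\varphi\|_{C^2}\sum_m m^22^{-m}$. By dominated convergence, $h\circ\phi^{-1}$ exists, and
\[
\langle h\circ\phi^{-1},\varphi\rangle=\langle h,\varphi\rangle+\sum_i\langle h,g_{i+1}-g_i\rangle .
\]
Now use \eqref{eq:bias} for the main terms and Lemma \ref{lem:lip} for the $R_S$. Since $|\phi_i(z)-z|\le2^{-10m}$ on $\Sigma_m$, we obtain
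\begin{equation}\label{eq:shift}
\langle h\circ\phi^{-1},\varphi\rangle=\langle h,\varphi\rangle-\sum_mm^2\Big(\int_{\Sigma_m}\varphi+O\big(2^{-10m}\|\varphi\|_{C^2}\big)\Big).
\end{equation}
Only those $m$ contribute for which $\RR\times[2^{-m-1},2^{-m}]$ meets the support of $\varphi$.

\emph{Step 3: collapse.} Take $\varphi=\rho_\ep(\cdot-x)$ with $x\in[0,1]$. Only $m\ge\log_2(1/\ep)-1$ contribute to \eqref{eq:shift}. Since $\|\varphi\|_{C^2}=O(\ep^{-4})$, the errors sum to $o(1)$. Since $\rho$ is radial, $\sum_m\int_{\Sigma_m}\varphi=1/2$. Summing Lemma \ref{lem:lip} over dyadic scales gives $|h^*_\ep(x)|\le C(\log(1/\ep))^{3/2}$. Thus, uniformly in $x\in[0,1]$,
\[
(h\circ\phi^{-1})^*_\ep(x)\le C(\log(1/\ep))^{3/2}-\tfrac12\big(\log_2(1/\ep)-1\big)^2 .
\]
For every continuous $f$, the $D^\ep_{h\circ\phi^{-1}+f}$-length of the segment $[0,1]$ therefore tends to zero.
\end{proof}

\begin{thebibliography}{DFGPS20}

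\bibitem[AF84]{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86 (1984).

\bibitem[AT07]{AT} R. Adler and J. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem[DMN92]{DMN} G. Da Prato, P. Malliavin and D. Nualart. Compact families of Wiener functionals. \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992).

\bibitem[Dev23]{Dev23} C. Devlin VI. Almost sure convergence of Liouville first passage percolation. arXiv:2309.08001.

\bibitem[Dev26]{Dev26} C. Devlin VI. The coordinate change formula for the Liouville quantum gravity metric holds for all conformal maps simultaneously. arXiv:2603.04640.

\bibitem[DDDF20]{DDDF} J. Ding, J. Dub\'edat, A. Dunlap and H. Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132 (2020).

\bibitem[DGa]{DGtight} J. Ding and E. Gwynne. Tightness of supercritical Liouville first passage percolation. \emph{J. Eur. Math. Soc.} 25 (2023).

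\bibitem[DGb]{DGuniq} J. Ding and E. Gwynne. Uniqueness of the critical and supercritical Liouville quantum gravity metrics. \emph{Proc. London Math. Soc.} 126 (2023). arXiv:2110.00177.

\bibitem[DGc]{DGconst} J. Ding and E. Gwynne. Up-to-constants comparison of Liouville first passage percolation and Liouville quantum gravity. arXiv:2108.12060.

\bibitem[DGd]{DGconf} J. Ding and E. Gwynne. Regularity and confluence of geodesics for the supercritical Liouville quantum gravity metric. arXiv:2104.06502.

\bibitem[DFGPS20]{DFGPS} J. Dub\'edat, H. Falconet, E. Gwynne, J. Pfeffer and X. Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem[GMa]{GMlocal} E. Gwynne and J. Miller. Local metrics of the Gaussian free field. \emph{Ann. Inst. Fourier} 70 (2020). arXiv:1905.00379.

\bibitem[GMb]{GMuniq} E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223 (2021). arXiv:1905.00383.

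\bibitem[GMc]{GMconf} E. Gwynne and J. Miller. Conformal covariance of the Liouville quantum gravity metric for $\gamma\in(0,2)$. arXiv:1905.00384.

\bibitem[Jan97]{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Pfe21]{Pf} J. Pfeffer. Weak Liouville quantum gravity metrics with matter central charge $\mathbf c\in(-\infty,25)$. arXiv:2104.04020.

\bibitem[SW16]{SW} S. Sheffield and M. Wang. Field-measure correspondence in Liouville quantum gravity almost surely commutes with all conformal maps simultaneously. arXiv:1605.06171.

\end{thebibliography}

\end{document}
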